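# A short proof of the discrepancy theorem for the lex-least de Bruijn sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Heitsch showed that the lexicographically least binary de Bruijn sequence of order $n$ has discrepancy $\Theta(2^n\log n/n)$. We give a one-page proof, with explicit constants, that uses one pairing argument and two union bounds. In a separate section we show by the same method that the discrepancy is asymptotic to $2^n\log_2 n/(en)$. This proves a conjecture from their paper.

## 1. Introduction

Throughout, $\log$ has base 2 and $\ln$ is the natural logarithm. The *skew* $\operatorname{sk}(u)$ of a binary word $u$ is its number of zeros minus its number of ones. Let $\mathcal L_n$ be the lexicographically least binary de Bruijn sequence of order $n$. Its *discrepancy* is

$$\operatorname{disc}(\mathcal L_n)=\max\{\,|\operatorname{sk}(P)| : P \text{ is a prefix of } \mathcal L_n\,\}.$$

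We use the classical description of $\mathcal L_n$, which is also the starting point of Cooper and Heitsch. A *necklace* is a word that is lexicographically least among its rotations. Its *root* is the shortest word of which it is a power.

> **Fredricksen–Maiorana** [5] (see also [4]). The word $\mathcal L_n$ is obtained by listing the binary necklaces of length $n$ in lexicographic order and concatenating their roots.

These roots are the Lyndon words of length dividing $n$. For example, $\mathcal L_4=0\cdot0001\cdot0011\cdot01\cdot0111\cdot1$. We use no other result from the literature.

### Previous results

Answering a question of Graham, Cooper and Heitsch [2] showed that $\operatorname{disc}(\mathcal L_n)=\Theta(2^n\log n/n)$. They conjectured that $n\operatorname{disc}(\mathcal L_n)/(2^n\log n)$ converges.

In a sequel [3] they expressed the skew in terms of generalized Fibonacci numbers at the breakpoints where the number of leading zeros of the necklace changes. Those formulas do not cover the prefixes between breakpoints. Gabric and Sawada [6] computed discrepancies for $n\le30$ and compared $\mathcal L_n$ with other de Bruijn sequences. We know of no proof of the theorem other than that in [2], and of no earlier proof of the conjecture.

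### What is new

Our main contribution is the proof in Section 2 of the Cooper–Heitsch theorem, in the following explicit form.

**Theorem 1.** *For every $n\ge6$,*

$$\frac{\log n}{32}\cdot\frac{2^n}{n}\ \le\ \operatorname{disc}(\mathcal L_n)\ \le\ (2\log n+2)\,\frac{2^n}{n}.$$

The idea is that, for a closely spaced family of prefixes, the skew counts the pivotal bits of a monotone Boolean function. The same identity gives the leading term.

**Theorem 2.** *Let $\varphi(q)=q\ln(1/q)$, with $\varphi(0)=0$. If $P$ is the prefix of $\mathcal L_n$ of length $(1-q)2^n$, then, uniformly in $q$,*

$$\operatorname{sk}(P)=\frac{2^n}{n}\bigl(\varphi(q)\log n+O(\log\log n)\bigr).$$

*Consequently $n\operatorname{disc}(\mathcal L_n)/(2^n\log n)\to1/e$.*

Theorem 2 is proved in Section 4. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Fix integers $1\le m\le n$ and $0\le t\le2^m$. A *window* of a word $w\in\{0,1\}^n$ consists of $m$ cyclically consecutive positions, so there is one window for each of the $n$ starting positions. Its *value* is the binary number written in it, most significant digit first. Call a window *small* if its value is less than $t$, and put

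$$A_t=\{w\in\{0,1\}^n : w\text{ has a small window}\}.$$

The set $A_t$ is closed under rotation. The first window of a necklace has the least value among its windows, so the necklaces in $A_t$ form an initial segment of the list of all necklaces. Their roots therefore form a prefix $P_t$ of $\mathcal L_n$.

A necklace whose root has length $d$ has exactly $d$ distinct rotations, and their first letters spell the root. Hence

$$|P_t|=|A_t|,\qquad \operatorname{sk}(P_t)=\sum_{w\in A_t}(-1)^{w_i} \tag{1}$$

for $i=1$. By rotation invariance, (1) holds for every position $i$.

Call a position $i$ *pivotal* for $w$ if $w\in A_t$ and flipping $w_i$ gives a word outside $A_t$. Let $\pi(w)$ be the number of pivotal positions of $w$. A pivotal position must lie in every small window of $w$, so

$$0\le\pi(w)\le m. \tag{2}$$

**Lemma.** $\displaystyle \operatorname{sk}(P_t)=\frac1n\sum_{w\in\{0,1\}^n}\pi(w).$

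*Proof.* Fix $i$, and pair the words that differ only in position $i$. A pair with both words or neither word in $A_t$ contributes $0$ to the sum in (1). Changing a 1 to a 0 cannot increase the value of a window. So if exactly one word of a pair is in $A_t$, it is the one with $w_i=0$, and the pair contributes $+1$. Thus $\operatorname{sk}(P_t)$ is the number of words for which $i$ is pivotal. Now average over $i$. ∎

**Upper bound.** Take $m=\lceil2\log n\rceil$, which is at most $n$. By the Lemma and (2),

$$0\le\operatorname{sk}(P_t)\le m\,2^n/n\qquad\text{for all }t.$$

Every word in $A_{t+1}\setminus A_t$ has a window of value exactly $t$, so

$$0\le|P_{t+1}|-|P_t|\le n\,2^{n-m}\le2^n/n. \tag{3}$$

Since $P_0$ is empty and $P_{2^m}=\mathcal L_n$, every prefix of $\mathcal L_n$ is some $P_t$ followed by at most $2^n/n$ letters. Therefore

$$\operatorname{disc}(\mathcal L_n)\le(m+1)\,2^n/n\le(2\log n+2)\,2^n/n.$$

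**Lower bound.** Take $m=\lceil\log n\rceil+1$ and $t=1$. Then $m+2\le n$ and $2n\le2^m<4n$, and a window is small exactly when it reads $0^m$. Among the words $u$ of length $n-m-2$, the proportion containing $0^m$ is at most $n2^{-m}\le1/2$. So at least $2^{n-m-3}>2^n/(32n)$ of them avoid $0^m$.

For each such $u$, take the $n$ rotations of $0^m1u1$. Each has exactly one small window, and all $m$ positions of that window are pivotal. The location of the window lets us recover both the rotation and $u$, so all these words are distinct. Thus more than $2^n/32$ words have $\pi(w)=m$, and the Lemma gives

$$\operatorname{disc}(\mathcal L_n)\ge\operatorname{sk}(P_1)\ge\frac mn\cdot\frac{2^n}{32}\ge\frac{\log n}{32}\cdot\frac{2^n}{n}.$$

This proves Theorem 1. ∎

## 3. Comparison and credit

The proof in [2] cuts $\mathcal L_n$ into pieces $\ell_k$ according to the length $k$ of the longest run of zeros in a necklace, and estimates the skew of each piece. It uses:

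- recurrences for the number and total skew of words avoiding $0^k$, and several inductive estimates for them;
- bounds on the dominant root of $z^{k+1}-2z^k+1$;
- a decomposition of words by the positions of their longest runs;
- Janson's inequality, followed by a summation over $k$;
- a separate argument for composite $n$.

Section 2 needs none of these. Identity (1) treats periodic and aperiodic necklaces alike, and the pairing performs all the cancellation exactly.

The finer subdivision also settles a point that needs care. In the arXiv text of [2], the fluctuation inside a piece $\ell_k$ is bounded by the length of that piece, which is stated to be $o(2^n\log n/n)$. However, the words in our lower bound all have longest cyclic run of zeros exactly $m=\lceil\log n\rceil+1$, so $|\ell_m|>2^n/32$. Prefixes that end inside a piece therefore need a further argument. Here they are covered by (3).

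Two steps of our proof are standard in the analysis of Boolean functions; see O'Donnell [7, Chapters 2 and 4]. The pairing is the usual proof that the influences of a monotone function are its degree-one Fourier coefficients. Inequality (2) is the usual argument bounding the total influence of a DNF formula in terms of its width. The set $A_1$ is a cyclic analogue of the tribes function of Ben-Or and Linial [1], and cutting at runs of about $\log n$ zeros for the lower bound is already done in [2]. The new step is to recognize the skews of the prefixes $P_t$ as influences.

## 4. The sharp constant: proof of Theorem 2

Let $n$ be large and $m=\lceil2\log n\rceil$. All implied constants are absolute. Since $\int_0^1\varphi'(x)^2\,dx=\int_0^1(1+\ln x)^2\,dx=1$, the Cauchy–Schwarz inequality gives

$$|\varphi(x)-\varphi(y)|\le\sqrt{|x-y|}\qquad(0\le x,y\le1). \tag{4}$$

By (3), any prefix can be replaced by some $P_t$ while changing its skew by at most $2^n/n$ and $q$ by at most $1/n$. By (4), it therefore suffices to treat $P=P_t$.

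Let $w$ be uniformly random in $\{0,1\}^n$. Then $q=\Pr(w\notin A_t)$ by (1). By the Lemma, we must show that

$$\mathbb E\,\pi(w)=\varphi(q)\log n+O(\log\log n). \tag{5}$$

Note that $\pi(w)=0$ whenever $w$ has two disjoint small windows. Put

$$h=\lfloor\log n-2\log\log n\rfloor,\qquad H=\lceil\log n+2\log\log n\rceil.$$

Then $1\le h\le H\le m$, and

$$2^{-h}=\Theta\!\left(\frac{\log^2n}{n}\right),\qquad 2^{-H}\le\frac1{n\log^2n}.$$

### Case 1: $t>2^{m-h}$

Every window beginning with $0^h$ is small. Choose two groups of $r=\lfloor n/(2m)\rfloor$ windows, with all $2r$ windows disjoint. The probability that some group has no small window is at most

$$2(1-2^{-h})^r\le2\exp(-r2^{-h})=n^{-\Omega(1)}.$$

If both groups have a small window, then $w\in A_t$ and $\pi(w)=0$. Hence $q\le n^{-\Omega(1)}$ and $\mathbb E\,\pi(w)\le m\,n^{-\Omega(1)}$. Since $\varphi(q)\le\sqrt q$ by (4), equation (5) holds.

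### Case 2: $t\le2^{m-h}$

Every small window begins with $0^h$. Put $b=\lfloor\sqrt n\rfloor$, and split the first $b^2$ positions into $b$ *blocks* of $b$ consecutive positions. Let $X$ be the number of blocks that contain an entire small window. The blocks are independent, so $X$ is binomial with parameters $b$ and $p$, where

$$p\le b2^{-h}=O(\log^2n/\sqrt n).$$

Let $\tau$ be the first $H$ digits of the $m$-digit binary expansion of $t$. Call $w$ *typical* if:

- **(a)** every small window lies inside a block;
- **(b)** no block contains two disjoint copies of $0^h$;
- **(c)** no window begins with $0^H$ or with $\tau$.

The number of windows not inside a block is $n-b(b-m+1)\le b(m+1)$. So the probability that $w$ is not typical is at most

$$b(m+1)2^{-h}+b^3\,2^{-2h}+2n\,2^{-H}=O(1/\log^2n). \tag{6}$$

Let $w$ be typical. By (a), $X=0$ exactly when $w\notin A_t$, and then $\pi(w)=0$. If $X\ge2$, there are two disjoint small windows, so again $\pi(w)=0$. If $X=1$, we claim that

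$$2h-H\le\pi(w)\le H. \tag{7}$$

For the upper bound, take any small window. Its first $H$ digits form a number at most $\tau$, and by (c) strictly less than $\tau$. The window therefore stays small when any letter outside those $H$ positions is flipped.

For the lower bound, note that all small windows lie in the same block. By (b), their initial segments $0^h$ intersect pairwise. The union of these segments is thus an interval of zeros, and its length $U$ is less than $H$ by (c). The leftmost and rightmost segments share $2h-U$ positions, and these positions lie in all the segments. Flip any one of them to 1. The windows that were small no longer begin with $0^h$, and no other window has decreased in value, so no small window remains. These positions are therefore pivotal, which proves (7).

Both bounds in (7) are $\log n+O(\log\log n)$. Using (2) and (6) for the words that are not typical, we obtain

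$$\mathbb E\,\pi(w)=\Pr(X=1)\log n+O(\log\log n),\qquad q=q_0+O(1/\log^2n),$$

where $q_0=\Pr(X=0)=(1-p)^b$. Since $\frac p{1-p}=(1+O(p))\ln\frac1{1-p}$, we have

$$\Pr(X=1)=q_0\,b\,\frac p{1-p}=(1+O(p))\,\varphi(q_0)=\varphi(q)+O(1/\log n),$$

where the last step uses (4). This proves (5).

### Conclusion

The function $\varphi$ is continuous and nonnegative on $[0,1]$, with maximum $1/e$ at $q=1/e$. As $P$ runs over all prefixes, $q$ runs over all multiples of $2^{-n}$ in $[0,1]$. Using (4) once more,

$$\operatorname{disc}(\mathcal L_n)=\frac{2^n}{n}\left(\frac{\log n}{e}+O(\log\log n)\right).$$

This proves Theorem 2. ∎

## References

1. M. Ben-Or and N. Linial, Collective coin flipping, robust voting schemes and minima of Banzhaf values, *Proc. 26th IEEE Symposium on Foundations of Computer Science* (1985), 408–416.
2. J. Cooper and C. Heitsch, The discrepancy of the lex-least de Bruijn sequence, *Discrete Math.* 310 (2010), 1152–1159. arXiv:0903.3753.
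3. J. Cooper and C. E. Heitsch, Generalized Fibonacci recurrences and the lex-least de Bruijn sequence, arXiv:1003.5939 (2010).
4. H. Fredricksen, A survey of full length nonlinear shift register cycle algorithms, *SIAM Rev.* 24 (1982), 195–221.
5. H. Fredricksen and J. Maiorana, Necklaces of beads in $k$ colors and $k$-ary de Bruijn sequences, *Discrete Math.* 23 (1978), 207–210.
6. D. Gabric and J. Sawada, Investigating the discrepancy property of de Bruijn sequences, *Discrete Math.* 345 (2022), 112780. arXiv:2005.01638.
7. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
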